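\documentclass[a4paper,10pt]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=(\alph*)}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HHH}{\mathcal{H}}
\newcommand{\bsim}{\stackrel{b}{\sim}}
\DeclareMathOperator{\Star}{Star}
\DeclareMathOperator{\Rec}{Rec}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On nearest points and tropical rational equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}
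\maketitle

\begin{abstract}
Allermann, Hampe and Rau proved that a tropical cycle in $\RR^n$ is a sum of translated fan cycles, and hence bounded rationally equivalent to its recession cycle. We give a short proof: subtract the star at a point of the cycle nearest to the origin, and repeat. The process ends because it is triangular with respect to the cells of a fixed hyperplane arrangement. The same argument shows that there is exactly one decomposition whose summands point away from the origin. We also shorten the comparison with numerical equivalence.
\end{abstract}

\section{Introduction}

The recession cycle $\Rec(X)$ records the unbounded directions of a tropical cycle $X$ in $\RR^n$. The main theorem of Allermann, Hampe and Rau \cite[Theorem 5.3]{AHR} says that $X$ and $\Rec(X)$ are bounded rationally equivalent. They obtain it by writing $X$ as a sum of translated fan cycles \cite[Theorem 5.4]{AHR}. They conclude that bounded rational equivalence, numerical equivalence and equality of recession cycles are the same relation \cite[Theorem 5.7]{AHR}. This note proves all three statements, for arbitrary integer weights and arbitrary real vertices. From tropical geometry we assume only the basic rules of intersection theory from \cite{AR}.

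We know of two earlier proofs. The first, in \cite{AR2}, shrinks bounded cells one after another, and \cite{AHR} was written to replace it. The idea of \cite{AHR}, which we keep, is to subtract stars from $X$ until nothing is left. The difficulty is that a star is unbounded, so subtracting it may undo earlier progress. Sections 6 and 7 of \cite{AHR} control this by means of a new invariant, the splitting dimension. They show that the locus where it is minimal is a union of affine subspaces, and then run an induction on the dimension and the number of these subspaces.

None of this is needed if the star is taken at a point $p$ of $X$ nearest to the origin. By convexity, such a star meets the closed ball of radius $\|p\|$ about the origin only in $p$. Subtracting it therefore removes $p$ and changes nothing else in the ball. Since all the cycles that arise are built from the cells of one finite hyperplane arrangement, the process ends. The precise statement is proposition \ref{pro:step}, whose proof takes a few lines. A second, smaller simplification is proposition \ref{pro:fans}. It exhibits each weight of a fan cycle as an intersection number, without the simplicial completion and the induction used in \cite[Section 4]{AHR}.

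Distance from a base point is a familiar tool in polyhedral geometry. Lofano and Paolini \cite{LP} order the chambers of an arrangement by it, in order to construct Morse matchings on the Salvetti complex. Agapito and Godinho \cite{AG}, motivated by Paradan's localization formula, decompose a simple polytope into signed cones that point away from a base point. We have not seen the device applied to tropical cycles. Remark \ref{rem:tits} describes a related result on arrangements.

Sections \ref{sec:prelim}--\ref{sec:rec} reduce everything to the decomposition theorem. Its proof, in sections \ref{sec:stars} and \ref{sec:decompose}, uses only the definition of a cycle and can be read first.

\section{Preliminaries}\label{sec:prelim}

We use the conventions of \cite{AHR}. This section fixes notation and lists what we take from \cite{AR}.

\subsection{Cycles}

A map $x \mapsto Ax+a$ is \emph{integer affine} if $A$ is an integer matrix; the vector $a$ may be real. Our polyhedra are defined by finitely many inequalities $h \geq 0$ with $h$ integer affine. We write $V_\sigma$ for the linear space parallel to a polyhedron $\sigma$, and $\Lambda_\sigma := V_\sigma \cap \ZZ^n$.

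A \emph{$d$-cycle} $X$ in $\RR^n$ is a finite polyhedral complex of pure dimension $d$ with integer weights $\omega(\sigma)$ on its $d$-dimensional polyhedra, the \emph{facets}, such that
\[
  \sum_{\sigma \supset \tau} \omega(\sigma)\, v_{\sigma/\tau} \in V_\tau
\]
for each $(d-1)$-dimensional $\tau$ in the complex. In this \emph{balancing condition}, $v_{\sigma/\tau} \in \Lambda_\sigma$ generates $\Lambda_\sigma/\Lambda_\tau$ and points from $\tau$ into $\sigma$. Cycles are considered up to subdivision and up to facets of weight zero. The \emph{support} $|X|$ is the union of the facets of non-zero weight.

We write $X = \sum \omega(\sigma)\,\sigma$. Any finite sum of weighted $d$-dimensional polyhedra is evaluated by passing to a common subdivision and adding weights. In this way the $d$-cycles form a group $Z_d(\RR^n)$. A \emph{fan cycle} is a cycle that can be represented by cones with apex $0$, which may contain lines. For a vector $v$, the translate of $X$ by $v$ is written $X+v$. The \emph{degree} of a $0$-cycle is the sum of its weights.

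\subsection{Divisors and push-forwards}

A \emph{rational function} on $X$ is a continuous function $\varphi : |X| \to \RR$ which, after subdivision, is integer affine on every polyhedron $\sigma$ of $X$. Let $\varphi_\sigma$ be its linear part there. The \emph{divisor} $\varphi \cdot X$ is the $(d-1)$-cycle in which $\tau$ has weight
\begin{equation}\label{eq:divisor}
  \sum_{\sigma \supset \tau} \omega(\sigma)\, \varphi_\sigma(v_{\sigma/\tau})
  - \varphi_\tau\Big(\sum_{\sigma \supset \tau} \omega(\sigma)\, v_{\sigma/\tau}\Big).
\end{equation}
This construction is local, is additive in $\varphi$ and in $X$, and satisfies $\varphi \cdot \psi \cdot X = \psi \cdot \varphi \cdot X$ \cite[Section 3]{AR}.

For an integer affine map $f$, the \emph{push-forward} $f_*X$ is the cycle $\sum \omega(\sigma)\,|\Lambda_{f(\sigma)}/A\Lambda_\sigma|\, f(\sigma)$. Here $A$ is the linear part of $f$, and the sum runs over the facets on which $f$ is injective. Push-forward preserves the degree of $0$-cycles and satisfies the \emph{projection formula} \cite[Sections 4 and 7]{AR}
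\begin{equation}\label{eq:projection}
  \varphi \cdot f_*X = f_*\big((\varphi \circ f) \cdot X\big).
\end{equation}
By their defining formulas, divisors and push-forwards commute with taking the cartesian product with a fixed cycle.

\subsection{The intersection product}

Let $\delta_i := \max\{x_i,y_i\}$ on $\RR^n \times \RR^n$ and let $\pi$ be the first projection. The \emph{intersection product} is
\[
  X \cdot Y := \pi_*\big(\delta_1 \cdots \delta_n \cdot (X \times Y)\big).
\]
It is bilinear, commutative and associative, has unit $\RR^n$, and satisfies $(\varphi \cdot X) \cdot Y = \varphi \cdot (X \cdot Y)$ \cite[Section 9]{AR}. By construction, a product of fan cycles is a fan cycle.

\section{Rational equivalence}

\begin{definition}[{\cite[Definition 3.1]{AHR}}]
Two cycles $X, X'$ in $\RR^n$ are \emph{bounded rationally equivalent}, written $X \bsim X'$, if
\[
  X - X' = f_*(\varphi \cdot Y)
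\]
for a cycle $Y$ in some $\RR^r$, a bounded rational function $\varphi$ on $Y$ and an integer affine map $f : \RR^r \to \RR^n$.
\end{definition}

The $d$-cycles of the form $f_*(\varphi \cdot Y)$ are a subgroup. Indeed, after passing to the graph of $f$ we may assume that $f$ is a projection $\RR^r \times \RR^n \to \RR^n$. After enlarging $r$, two such cycles $Y$ can be made disjoint by a translation in $\RR^r$, and we take their union. So $\bsim$ is an equivalence relation compatible with sums. The quotient $A^{\mathrm b}_d(\RR^n) := Z_d(\RR^n)/{\bsim}$ is the \emph{bounded Chow group}.

The next lemma and its proof are those of \cite[Proposition 3.3]{AHR}.

\begin{lemma}\label{lem:translation}
We have $X \bsim X+v$ for every cycle $X$ in $\RR^n$ and every $v \in \RR^n$.
\end{lemma}

\begin{proof}
Moving one coordinate at a time, we may assume $v = \mu u$ with $\mu \in \RR$ and $u \in \ZZ^n$. On $X \times \RR$ the function $\max\{t,0\} - \max\{t,\mu\}$ is bounded and has divisor $X \times \{0\} - X \times \{\mu\}$. The map $(x,t) \mapsto x+tu$ pushes this divisor forward to $X - (X+v)$.
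\end{proof}

\section{Numerical equivalence}

\begin{definition}
Two $d$-cycles $X, X'$ in $\RR^n$ are \emph{numerically equivalent} if $\deg(X \cdot W) = \deg(X' \cdot W)$ for all $W \in Z_{n-d}(\RR^n)$.
\end{definition}

We need two facts about this relation. For the first we give the usual argument (cf.\ \cite[8.3]{AR} and \cite[Proposition 3.2]{AHR}).

\begin{lemma}\label{lem:numerical}
Bounded rationally equivalent cycles are numerically equivalent.
\end{lemma}

\begin{proof}
Let $Z = f_*(\varphi \cdot Y)$ with $\varphi$ bounded, and let $W$ have dimension complementary to $Z$. Put $g := f \times \id$. By the projection formula \eqref{eq:projection},
\[
  Z \cdot W = \pi_* g_*(\varphi \cdot C), \qquad \text{where } C := (\delta_1 \circ g) \cdots (\delta_n \circ g) \cdot (Y \times W)
\]
is a $1$-cycle. By \eqref{eq:divisor}, the degree of $\varphi \cdot C$ is the sum of the weighted outgoing slopes of $\varphi$ at all vertices of $C$. The two ends of a bounded edge cancel. An unbounded edge contributes nothing, since $\varphi$ is bounded. Hence $\deg(Z \cdot W) = 0$.
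\end{proof}

\begin{proposition}\label{pro:fans}
Let $F$ be a fan cycle of dimension $d$ and let $w$ be the weight of one of its $d$-dimensional cones $\sigma$. Then $w = \deg(F \cdot W)$ for some cycle $W$. In particular, numerically equivalent fan cycles are equal.
\end{proposition}

\begin{proof}
If $d=0$, take $W = \RR^n$. Otherwise choose a primitive vector $e_1$ in the relative interior of $\sigma$. Extend it to a basis $e_1,\dots,e_d$ of $\Lambda_\sigma$ and then to a basis of $\ZZ^n$, with coordinates $z_1,\dots,z_n$. Near $e_1$, the cycle $F$ is the linear space $V_\sigma$ with weight $w$. Hence the one-dimensional fan cycle
\[
  C := \max\{z_2,0\} \cdots \max\{z_d,0\} \cdot F
\]
has weight $w$ on the ray through $e_1$. For a large integer $N$, the function
\[
  \psi := \max\{0,\; z_1 - N(|z_2| + \dots + |z_n|)\}
\]
has slope $1$ on this ray and vanishes on the finitely many other rays of $C$. So $\deg(\psi \cdot C) = w$, and we take $W := \psi \cdot \max\{z_2,0\} \cdots \max\{z_d,0\} \cdot \RR^n$. For the last assertion, apply this to the difference of the two fan cycles.
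\end{proof}

\section{The recession cycle}\label{sec:rec}

\begin{definition}[{cf.\ \cite[Definition 5.1]{AHR}}]
The \emph{recession cone} of a polyhedron $\sigma$ is $\Rec(\sigma) := \{v : \sigma + \RR_{\geq 0}v \subseteq \sigma\}$. The \emph{recession cycle} of a $d$-cycle $X = \sum \omega(\sigma)\,\sigma$ is
\[
  \Rec(X) := \sum_{\dim \Rec(\sigma) = d} \omega(\sigma) \Rec(\sigma).
\]
\end{definition}

This weighted fan does not change when a facet $\sigma$ is subdivided. To see this, let $x \in \sigma$ and let $v \in V_\sigma$ be parallel to no proper face of any piece. Then $v$ is in the recession cone of a piece exactly when $x+tv$ lies in the relative interior of that piece for all large $t$. This happens for exactly one piece if $v \in \Rec(\sigma)$, and for none otherwise. It follows that
\begin{equation}\label{eq:rec}
  \Rec(X+Y) = \Rec(X) + \Rec(Y) \qquad \text{and} \qquad \Rec(F+v) = F
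\end{equation}
for cycles $X,Y$, fan cycles $F$ and vectors $v$. That $\Rec(X)$ is balanced will come out of the proof of the main theorem, which we now state.

\begin{theorem}[{\cite[Theorem 5.3]{AHR}}]\label{thm:main}
Every cycle $X$ in $\RR^n$ satisfies $X \bsim \Rec(X)$.
\end{theorem}

As in \cite{AHR}, we derive it from the decomposition theorem.

\begin{theorem}[{\cite[Theorem 5.4]{AHR}}]\label{thm:decomposition}
For every cycle $X$ in $\RR^n$ there exist fan cycles $F_1,\dots,F_l$ and points $q_1,\dots,q_l$ with
\[
  X = \sum_{i=1}^l (F_i + q_i).
\]
\end{theorem}

We prove theorem \ref{thm:decomposition} in section \ref{sec:decompose} and first draw the conclusions.

\begin{proof}[Proof of theorem \ref{thm:main}]
Decompose $X$ as in theorem \ref{thm:decomposition}. By \eqref{eq:rec}, $\Rec(X)$ is the fan cycle $\sum F_i$. By lemma \ref{lem:translation}, $X \bsim \sum F_i$.
\end{proof}

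\begin{theorem}[{\cite[Theorem 5.7]{AHR}}]\label{thm:comparison}
For $d$-cycles $X,Y$ in $\RR^n$ the following conditions are equivalent.
\begin{enumerate}
  \item $X \bsim Y$.
  \item $X$ and $Y$ are numerically equivalent.
  \item $\Rec(X) = \Rec(Y)$.
\end{enumerate}
Thus $\Rec$ induces an isomorphism from $A^{\mathrm b}_d(\RR^n)$ onto the group of $d$-dimensional fan cycles.
\end{theorem}

\begin{proof}
Lemma \ref{lem:numerical} gives (a) $\Rightarrow$ (b), and theorem \ref{thm:main} gives (c) $\Rightarrow$ (a). If (b) holds, these two results show that $\Rec(X)$ and $\Rec(Y)$ are numerically equivalent, and proposition \ref{pro:fans} gives (c). The last assertion now follows from \eqref{eq:rec}.
\end{proof}

\begin{corollary}[{\cite[Theorem 5.8]{AHR}}]
Any two cycles $X,Y$ in $\RR^n$ satisfy $\Rec(X \cdot Y) = \Rec(X) \cdot \Rec(Y)$.
\end{corollary}

\begin{proof}
In $\deg(X \cdot Y \cdot W)$ we may replace first $X$ and then $Y$ by its recession cycle. So $X \cdot Y$ is numerically equivalent to the fan cycle $\Rec(X) \cdot \Rec(Y)$, and theorem \ref{thm:comparison} applies.
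\end{proof}

\section{Arrangements and stars}\label{sec:stars}

Here we fix one finite complex on which the whole subtraction process takes place.

Let $\HHH$ be a finite set of integer affine functions on $\RR^n$. A \emph{cell} of $\HHH$ is a non-empty set obtained by imposing, for every $h \in \HHH$, one of the conditions $h \geq 0$, $h \leq 0$, $h = 0$. The cells are the closed faces of a hyperplane arrangement and form a finite polyhedral complex covering $\RR^n$. Any $d$-dimensional polyhedron defined by some of these conditions is a union of $d$-dimensional cells.

We say that a $d$-cycle is \emph{carried by $\HHH$} if it is an integer combination of the $d$-dimensional cells. Such cycles form a group. Every cycle is carried by some $\HHH$: choose defining inequalities for its facets and collect the functions that occur.

For a point $p$ of a polyhedron $\sigma$, let $\sigma_p := p + \RR_{\geq 0}(\sigma - p)$ be the tangent cone of $\sigma$ with apex $p$. The \emph{star} of a cycle $X = \sum \omega(\sigma)\,\sigma$ at a point $p \in \RR^n$ is
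\[
  X_p := \sum_{\sigma \ni p} \omega(\sigma)\,\sigma_p .
\]
In the notation of \cite{AHR} this is $\Star_X(p)+p$. It is zero if $p \notin |X|$.

\begin{lemma}\label{lem:star}
Let $X$ be a $d$-cycle carried by $\HHH$ and let $p \in \RR^n$.
\begin{enumerate}
  \item The star $X_p$ is the translate by $p$ of a fan cycle, and it is carried by $\HHH$.
  \item The cycles $X$ and $X_p$ have the same weight on each $d$-dimensional cell containing $p$.
  \item If $x \in |X_p|$, then $p + \varepsilon(x-p) \in |X|$ for all small $\varepsilon > 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a cell $\sigma \ni p$, we obtain $\sigma_p$ by deleting those defining inequalities of $\sigma$ that are strict at $p$. So $\sigma_p$ is a union of cells and coincides with $\sigma$ near $p$. Hence $X_p$ is a combination of $d$-dimensional cells and coincides with $X$ near $p$, which gives (b). The cones $\tau_p$, for the polyhedra $\tau \ni p$ of $X$, form a fan with apex $p$, and the balancing condition for $X_p$ at $\tau_p$ is the one for $X$ at $\tau$. This gives (a). Part (c) follows from the definition of $\sigma_p$ and the convexity of $\sigma$.
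\end{proof}

\section{Subtracting stars at nearest points}\label{sec:decompose}

We now prove theorem \ref{thm:decomposition} by clearing the cells in order of their distance from the origin. Fix $\HHH$ and $d$. Let $\sigma_1,\dots,\sigma_m$ be the $d$-dimensional cells of $\HHH$ and let $p_k$ be the point of $\sigma_k$ of smallest Euclidean norm. Number the cells so that
\[
  \|p_1\| \leq \|p_2\| \leq \dots \leq \|p_m\|,
\]
breaking ties arbitrarily.

\begin{proposition}\label{pro:step}
Let $X$ be a $d$-cycle carried by $\HHH$ with weight zero on $\sigma_1,\dots,\sigma_{k-1}$. Then $X - X_{p_k}$ has weight zero on $\sigma_1,\dots,\sigma_k$.
\end{proposition}

\begin{proof}
Put $p := p_k$. Since $|X| \subseteq \sigma_k \cup \dots \cup \sigma_m$, every point of $|X|$ has norm at least $\|p\|$. Let $j \leq k$. If $p \in \sigma_j$, then $X$ and $X_p$ have the same weight on $\sigma_j$ by lemma \ref{lem:star}\,(b).

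If $p \notin \sigma_j$, then $j<k$, so $X$ has weight zero on $\sigma_j$. Moreover $p_j \neq p$ and $\|p_j\| \leq \|p\|$. Euclidean balls are strictly convex, so all points of the open segment from $p$ to $p_j$ have norm less than $\|p\|$ and lie outside $|X|$. By lemma \ref{lem:star}\,(c), $p_j \notin |X_p|$. Hence $X_p$ also has weight zero on $\sigma_j$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:decomposition}]
Choose $\HHH$ carrying $X$, and set
\[
  X^0 := X, \qquad X^k := X^{k-1} - (X^{k-1})_{p_k} \quad (k = 1,\dots,m).
\]
By lemma \ref{lem:star}\,(a), proposition \ref{pro:step} and induction, $X^k$ is a cycle carried by $\HHH$ with weight zero on $\sigma_1,\dots,\sigma_k$. Thus $X^m = 0$, and
\begin{equation}\label{eq:sum}
  X = \sum_{k=1}^m (X^{k-1})_{p_k}
\end{equation}
is a sum of translated fan cycles.
\end{proof}

This completes the proofs of all results of section \ref{sec:rec}. We close with an example and two complements.

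\begin{example}
Let $X \subseteq \RR^2$ consist of the segment from $0$ to $b = (1,1)$, the rays from $0$ in the directions $(-1,0)$ and $(0,-1)$, and the rays from $b$ in the directions $(1,0)$ and $(0,1)$, all with weight $1$. The star at $0$ is a tropical line. Subtracting it leaves three rays from $b$, with directions $(1,0)$, $(0,1)$, $(1,1)$ and weights $1$, $1$, $-1$. The nearest point is now $b$, and subtracting the star there leaves zero. Had we used the point $(2,2)$ in place of $b$, we would have added the whole diagonal and put the origin back into the support.
\end{example}

The decomposition \eqref{eq:sum} is in fact canonical. Call a pair $(F,q)$ of a fan cycle and a point \emph{outward} if $\langle q,v \rangle \geq 0$ for all $v \in |F|$.

\begin{proposition}
Up to the order of the summands, every cycle in $\RR^n$ has exactly one decomposition $\sum (F_i+q_i)$ in which the points $q_i$ are distinct, the fan cycles $F_i$ are non-zero and all pairs $(F_i,q_i)$ are outward.
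\end{proposition}

\begin{proof}
Write the $k$-th summand of \eqref{eq:sum} as $F + p_k$ and let $v \in |F|$. For small $\varepsilon>0$ we have $p_k + \varepsilon v \in |X^{k-1}|$, hence $\|p_k + \varepsilon v\| \geq \|p_k\|$. So $\langle p_k, v\rangle \geq 0$. For fixed $q$, the fan cycles $F$ with $(F,q)$ outward form a group. Collecting the terms of \eqref{eq:sum} with the same apex therefore proves existence.

Two different decompositions would give a non-empty decomposition $0 = \sum (F_i+q_i)$ of the same kind. Let $q_1$ have the smallest norm among the $q_i$. If $q_1 = q_i + v$ with $v \in |F_i|$, then $\|q_1\|^2 \geq \|q_i\|^2 + \|v\|^2$, which forces $v=0$ and $i=1$. So $q_1$ lies in the support of the first summand and of no other, and the sum cannot be zero.
\end{proof}

\begin{remark}\label{rem:tits}
Stars are related to the Tits product of faces of an arrangement. If $p$ is in the relative interior of a cell $\tau$, the weight of $X_p$ on a $d$-dimensional cell $\sigma$ is the weight of $X$ on the product $\tau\sigma$, read as zero if $\dim \tau\sigma > d$. Aguiar and Mahajan showed that the Tits algebra of an essential affine arrangement has a unit, namely the alternating sum of the bounded faces (\cite[Theorem 14.23]{AM}, see also \cite[Theorem 4]{ABM}). Theorem \ref{thm:decomposition} can also be deduced from this, with $X$ expressed as the alternating sum of its stars at the bounded cells, in the manner of the Brianchon--Gram relation. The proof of their theorem is topological, and we have made no use of it.
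\end{remark}

\end{document}
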